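\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gC}{\mathfrak{C}}
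\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title[Quantum Graphs with Arbitrarily Many Ends]{Markovian and Finite Energy Extensions\\ of Quantum Graphs with Arbitrarily Many Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Markovian extensions of the minimal Kirchhoff Laplacian on an arbitrary infinite, locally finite metric graph. They correspond bijectively to pairs $(Y,J)$, where $Y$ is a totally disconnected quotient of the one-point compactification of the space of finite volume ends and $J$ is any symmetric Radon measure off the diagonal of $Y\times Y$. Self-adjointness can be dropped: if the semigroup and its adjoint are both Markovian, the classification persists, with symmetry of $J$ replaced by a conservation law. We also parameterize all finite energy self-adjoint extensions. This removes the assumption of finitely many finite volume ends from a theorem of Kostenko, Mugnolo and Nicolussi and settles, in particular, the case of Cayley graphs with infinitely many ends.
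\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

The subject of this article is the boundary conditions that can be imposed at infinity on the Kirchhoff Laplacian of a metric graph $\cG$ with infinitely many edges. When short edges are allowed, the minimal Kirchhoff Laplacian $\bH_0$ need not be self-adjoint, and Brownian motion on $\cG$ may leave every compact set in finite time. The \emph{Markovian extensions} of $\bH_0$ describe the reversible ways of continuing this motion. They belong to the larger class of \emph{finite energy extensions}, the self-adjoint extensions with domain in the Sobolev space $H^1(\cG)$.

Kostenko, Mugnolo and Nicolussi \cite{kmn} identified the relevant boundary as the set $\gC_0(\cG)$ of \emph{graph ends of finite volume}. They proved that the Markovian extension is unique exactly when $\gC_0(\cG)$ is empty, and they described all Markovian and all finite energy extensions when $\gC_0(\cG)$ is finite \cite[Theorem~6.11]{kmn}. The case of infinitely many ends was left open, and Cayley graphs of groups with infinitely many ends were singled out as an open problem after \cite[Corollary~6.12]{kmn}. In this case the boundary is typically a Cantor set, normal derivatives at individual ends are not available, and the natural domain for Green's formula need not be closed in the graph norm \cite{kn}.

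We solve this problem with no assumption on the ends. Add a cemetery point $\dagger$ to $\gC_0(\cG)$, at which all functions are declared to vanish. Glue points of the resulting compact space in any way that leaves a totally disconnected Hausdorff space $Y$, and choose any symmetric Radon measure $J$ on $\{(x,y)\in Y\times Y\,|\,x\ne y\}$. Then
\begin{equation}\label{eq:intro}
\int_\cG|f'|^2\,dx+\frac12\int_{x\neq y}|f(x)-f(y)|^2\,J(dx,dy),
\end{equation}
considered on all $f\in H^1(\cG)$ that respect the gluing and make \eqref{eq:intro} finite, is the form of a Markovian extension. We show that \emph{every Markovian extension arises in this way from exactly one pair $(Y,J)$}. Thus there is never a diffusion along the boundary, $J$ is subject to no capacity or closability condition, and there is no freedom in the choice of the form domain. In fact, we prove more. The extensions, self-adjoint or not, whose semigroup is Markovian together with its adjoint are classified by the pairs $(Y,J)$ in which $J$ carries the same mass into and out of every clopen set. No sector condition is needed.

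General boundary representations of Markovian extensions have been known for a long time. For Euclidean domains they are due to Fukushima \cite{fuk} and Posilicano \cite{pos}. For weighted graphs, Keller, Lenz, Schmidt and Schwarz \cite{klss} (see also the survey \cite{kls}) use those Dirichlet forms on the Royden boundary whose difference with the Dirichlet-to-Neumann form is Markovian, and they obtain a bijection when the underlying measure is finite. These results reduce the problem to a class of forms on the boundary, but do not list the members of that class. Chen and Fukushima characterized symmetric extensions through fluxes and lateral conditions \cite{cf08}, and they treated processes in duality for countable boundaries \cite{cf07}. On metric graphs with totally disconnected boundary, Carlson used eventually flat functions and fluxes into clopen sets to construct Dirichlet-to-Neumann maps and extensions of Robin type \cite{car12,car21}. We take over these tools. What makes an explicit classification possible is the observation that the boundary values of a real $H^1$ function form a Lebesgue null set.

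The article is organized as follows. Section~\ref{sec:2} fixes the setting and states the results of \cite{kmn} that we use. Section~\ref{sec:3} contains the observation just mentioned (Lemma~\ref{lem:null}) and introduces the normal derivative as a finitely additive set function. The main result, Theorem~\ref{th:main}, is stated and proved in Section~\ref{sec:4}, where we also apply it to Cayley graphs. In Section~\ref{sec:5} we combine the normal derivative with standard extension theory to describe all finite energy extensions (Theorem~\ref{th:fe}). Here quadratic forms no longer suffice: as soon as $\gC_0(\cG)$ is infinite, some of these extensions are unbounded below. Appendix~\ref{app} shows that the classification fails for general weighted Laplacians, even on a binary tree.

\subsection*{Notation}
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\cG)$. We write $\id_A$ for the indicator function of a set $A$ and $A^c$ for its complement, $s\wedge t:=\min(s,t)$, $s^+:=\max(s,0)$, and $\ga[f]:=\ga(f,f)$ for a form $\ga$. A \emph{normal contraction} is a $1$-Lipschitz function vanishing at $0$.

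\section{Quantum graphs}\label{sec:2}

\subsection{Metric graphs and their ends}
We work in the setting of \cite{kmn}.

\begin{hypothesis}\label{hyp}
$\cG$ is the metric graph obtained from an infinite, connected, locally finite, simple graph by assigning a length $|e|\in(0,\infty)$ to every edge $e$.
\end{hypothesis}

Fix finite connected subgraphs $\cF_0\subseteq\cF_1\subseteq\dots$ that exhaust $\cG$. Each $\cG\setminus\cF_k$ has finitely many connected components. An \emph{end} is a decreasing sequence of such components, one for each $k$. The ends form a compact, metrizable, totally disconnected space $\gC(\cG)$, and $\widehat\cG=\cG\cup\gC(\cG)$ is the end compactification. For a component $U$ of $\cG\setminus\cF_k$, let $\gC(U)$ be the set of ends in the closure of $U$. These sets are clopen and form a countable base of $\gC(\cG)$.

An end has \emph{finite volume} if it lies in some $\gC(U)$ with $\vol(U)<\infty$, where $\vol$ is the Lebesgue measure. Such ends form an open subset $\gC_0(\cG)$ of $\gC(\cG)$. Let
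\[
X:=\gC_0(\cG)\cup\{\dagger\}
\]
be its one-point compactification; the point $\dagger$ is isolated if $\gC_0(\cG)$ is compact. The space $X$ is compact, metrizable and totally disconnected, so it has only countably many clopen subsets.

\subsection{The Kirchhoff Laplacian}
The maximal Kirchhoff Laplacian $\bH$ acts by $f\mapsto-f''$. Its domain consists of the continuous, edgewise $H^2$ functions with $f,f''\in L^2(\cG)$ and $\sum_{e\ni v}f_e'(v)=0$ at every vertex $v$, where $f_e'(v)$ is the derivative at $v$ in the direction into $e$. Let $\bH_0^0$ be its restriction to compactly supported functions and $\bH_0$ the closure of $\bH_0^0$. Then $\bH_0^\ast=\bH$ by \cite[Lemma~2.7]{kmn}.

The space $H^1(\cG)$ consists of the continuous, edgewise $H^1$ functions for which $\|f\|_{H^1}^2:=\|f\|^2+\|f'\|^2$ is finite, and $H^1_0(\cG)$ is the closure of $\dom(\bH_0^0)$ in it. The form $\|f'\|^2$ defines the Friedrichs extension $\bH_F$ on $H^1_0(\cG)$ and the Neumann extension $\bH_N$ on $H^1(\cG)$. The \emph{Gaffney Laplacian} $\bH_G$ is the restriction of $\bH$ to $\dom(\bH)\cap H^1(\cG)$. Integration by parts and $\bH_0^\ast=\bH$ give, for $f\in H^1(\cG)$ and $u\in L^2(\cG)$,
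\begin{equation}\label{eq:weak0}
f\in\dom(\bH),\ \bH f=u\quad\Longleftrightarrow\quad\langle f',g'\rangle=\langle u,g\rangle\ \text{ for all }g\in H^1_0(\cG).
\end{equation}

\begin{theorem}[{\cite[Proposition~3.6, Theorems~3.10 and~3.12]{kmn}}]\label{th:kmn}
Every $f\in H^1(\cG)$ extends continuously to $\widehat\cG$, with $\sup|f|\le C_\cG\|f\|_{H^1}$, and vanishes at all ends outside $\gC_0(\cG)$. It belongs to $H^1_0(\cG)$ if and only if it vanishes at all ends.
\end{theorem}

Put $f(\dagger):=0$ and $\Gamma_0f:=f|_X$. By Theorem~\ref{th:kmn}, the \emph{trace} $\Gamma_0\colon H^1(\cG)\to C(X)$ is bounded and has kernel $H^1_0(\cG)$. In particular, weak convergence in $H^1(\cG)$ implies bounded pointwise convergence of the traces.

\subsection{Markovian and bi-Markovian extensions}
A bounded operator $K$ on $L^2(\cG)$ is \emph{Markovian} if $0\le u\le1$ implies $0\le Ku\le1$.

\begin{definition}
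An operator $\bL$ with $\bH_0\subseteq\bL\subseteq\bH$ is a \emph{bi-Markovian extension} of $\bH_0$ if, for each $\alpha>0$, the operator $\bL+\alpha$ has a bounded inverse and both $\alpha(\bL+\alpha)^{-1}$ and its adjoint are Markovian. A self-adjoint bi-Markovian extension is called \emph{Markovian}.
\end{definition}

If $\bL$ is bi-Markovian, then so is $\bL^\ast$. The operators $\alpha(\bL+\alpha)^{-1}$ are contractions in $L^1$ and $L^\infty$, hence in $L^2$, and they tend strongly to the identity as $\alpha\to\infty$. In terms of semigroups, the definition says that $e^{-t\bL}$ and its adjoint are Markovian. A non-negative self-adjoint operator has Markovian resolvents if and only if normal contractions do not increase its form, that is, if and only if its form is a Dirichlet form \cite[Theorem~1.4.1]{fot}. So our Markovian extensions are those of \cite{kmn}.

\section{Traces and normal derivatives}\label{sec:3}

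\subsection{The range of a trace}
The following lemma plays the role of Sard's theorem.

\begin{lemma}\label{lem:null}
If $f\in H^1(\cG)$ is real, then the compact set $f(X)\subset\R$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Countably many sets $\gC(U)$ with $\vol(U)<\infty$ cover $\gC_0(\cG)$, so it suffices to treat one of them. For large $k$, let $U_1,\dots,U_r$ be the components of $U\setminus\cF_k$. Any two points of $U_j$ are joined by a path in $U_j$ without self-intersections. Hence $f(\gC(U_j))$ lies in an interval of length at most $\int_{U_j}|f'|\,dx$. The measure of $f(\gC(U))$ is therefore at most
\[
\int_{U\setminus\cF_k}|f'|\,dx\le\vol(U\setminus\cF_k)^{1/2}\,\|f'\|,
\]
which tends to zero as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:approx}
For each real $f\in H^1(\cG)$ there are non-decreasing normal contractions $\psi_k\colon\R\to\R$ such that $\psi_k\circ f$ takes finitely many values on $X$ and $\psi_k\circ f\to f$ in $H^1(\cG)$. The convergence also holds in the form norm of any Dirichlet form whose domain contains $f$.
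\end{lemma}

\begin{proof}
Choose an open set $O_k\supset f(X)$ of measure less than $1/k$ and put $\psi_k(s):=\int_0^s\id_{\R\setminus O_k}(t)\,dt$. This function is locally constant on $O_k$, so it takes finitely many values on the compact set $f(X)$. Since $|\psi_k(s)-s|\le1/k$ and $|\psi_k(s)|\le|s|$, we have $\psi_k\circ f\to f$ in $L^2(\cG)$. If $\gt$ is a Dirichlet form and $f\in\dom(\gt)$, then $\gt[\psi_k\circ f]\le\gt[f]$. So $\psi_k\circ f\to f$ weakly in $\dom(\gt)$ with form norms not exceeding that of $f$, and the convergence is strong. This applies in particular to $\gt[f]=\|f'\|^2$ on $H^1(\cG)$.
\end{proof}

For graphs of finite total volume, the resulting density statement is closely related to Georgakopoulos' uniqueness theorem for non-elusive currents \cite{geo}. We shall need the additional fact that the approximants are monotone functions of $f$.

\subsection{Normal derivatives}
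Let $A\subset X$ be clopen and $\dagger\notin A$. Denote by $U^A_k$ the union of those components $U$ of $\cG\setminus\cF_k$ for which $\gC(U)$ meets $A$. By compactness, for all large $k$ the set $U_k^A$ has finite volume and the ends in its closure are exactly those of $A$. For such a $k$, let $\chi_A$ be the edgewise affine function which is $1$ at the vertices in $U^A_k$ and $0$ at all other vertices. It is non-constant only on the finitely many edges joining $\cF_k$ to $U_k^A$. Hence $\chi_A\in H^1(\cG)$ and $\Gamma_0\chi_A=\id_A$.

\begin{definition}
The \emph{normal derivative} of $f\in\dom(\bH_G)$ on $A$ is
\begin{equation}\label{eq:dn}
\partial_nf(A):=\langle f',\chi_A'\rangle-\langle\bH f,\chi_A\rangle .
\end{equation}
\end{definition}

By \eqref{eq:weak0}, one may replace $\chi_A$ here by any $H^1$ function with trace $\id_A$. So $\partial_nf(A)$ is independent of $k$ and finitely additive in $A$. Integrating by parts on the edges where $\chi_A$ is non-constant, we find that $\partial_nf(A)-\int_{U_k^A}f''\,dx$ is the sum of $f_e'(v)$ over the edges $e$ that lead from a vertex $v\in\cF_k$ into $U^A_k$. Since $\vol(U_k^A)\to0$, this sum converges to $\partial_nf(A)$ as $k\to\infty$. Thus $\partial_nf(A)$ is the flux of $f$ into $A$. When $A$ is a single isolated end, it is the normal derivative of \cite[Definition~6.3]{kmn}.

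\section{Markovian extensions}\label{sec:4}

\subsection{Boundary data and the main result}
By a \emph{quotient} of $X$ we mean the space $Y$ of classes of an equivalence relation on $X$ such that $Y$ is Hausdorff and totally disconnected. Subsets of $Y$ and functions on $Y$ are identified with their pullbacks to $X$. Thus $C(Y)$ consists of the functions in $C(X)$ that are constant on each class.

The clopen subsets of $Y$ form a Boolean subalgebra $\gA_Y$ of the clopen subsets of $X$. By Stone duality, every subalgebra arises from exactly one quotient, obtained by identifying the points which the subalgebra does not separate. We put
\[
\gA_Y^0:=\{A\in\gA_Y\,|\,\dagger\notin A\},\qquad \LC(Y):=\Span\{\id_A\,|\,A\in\gA_Y\}.
\]
The space $\LC(Y)$ of locally constant functions is dense in $C(Y)$.

Let $Y^{(2)}:=\{(x,y)\in Y\times Y\,|\,x\ne y\}$. A positive Borel measure $J$ on $Y^{(2)}$ is a Radon measure exactly when $J(A\times A^c)<\infty$ for all $A\in\gA_Y$. We write $\check J$ for the image of $J$ under $(x,y)\mapsto(y,x)$.

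\begin{definition}
A \emph{boundary datum} is a pair $(Y,J)$, where $Y$ is a quotient of $X$ and $J$ is a Radon measure on $Y^{(2)}$ which is \emph{balanced}:
\begin{equation}\label{eq:bal}
J(A\times A^c)=J(A^c\times A)\qquad\text{for all }A\in\gA_Y.
\end{equation}
\end{definition}

Every symmetric Radon measure is balanced. For $\phi\in C(Y)$ and $\eta\in\LC(Y)$ set
\begin{equation}\label{eq:qJ}
\gq_J(\phi,\eta):=\int_{Y^{(2)}}\phi(y)\big(\eta(y)-\eta(x)\big)\,J(dx,dy).
\end{equation}
The integrand has compact support, so $\gq_J(\cdot,\eta)$ is a bounded functional on $C(Y)$. Let $\bH_{Y,J}$ be the restriction of $\bH$ to those $f\in\dom(\bH)\cap H^1(\cG)$ for which
\begin{equation}\label{eq:bc}
\Gamma_0f\in C(Y)\qquad\text{and}\qquad\partial_nf(A)+\gq_J(\Gamma_0f,\id_A)=0\quad\text{for all }A\in\gA_Y^0.
\end{equation}
For symmetric $J$, the second condition reads
\[
\partial_nf(A)+\int_{A\times A^c}\big(f(x)-f(y)\big)\,J(dx,dy)=0 .
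\]
Finally, put
\[
\cC_Y:=\{g\in H^1(\cG)\,|\,\Gamma_0g\in\LC(Y)\}=H^1_0(\cG)+\Span\{\chi_A\,|\,A\in\gA^0_Y\}.
\]

\begin{theorem}\label{th:main}
Let $\cG$ be any metric graph satisfying Hypothesis~\ref{hyp}.
\begin{enumerate}[(i)]
\item The map $(Y,J)\mapsto\bH_{Y,J}$ is a bijection from the set of boundary data onto the set of bi-Markovian extensions of $\bH_0$, and $\bH_{Y,J}^\ast=\bH_{Y,\check J}$.
\item The Markovian extensions of $\bH_0$ are exactly the operators $\bH_{Y,J}$ with $J=\check J$.
\item If $J=\check J$, then the quadratic form of $\bH_{Y,J}$ is
\begin{equation}\label{eq:form}
\gt_{Y,J}[f]=\int_\cG|f'|^2dx+\frac12\int_{Y^{(2)}}|f(x)-f(y)|^2\,J(dx,dy).
\end{equation}
Its domain consists of all $f\in H^1(\cG)$ with $\Gamma_0f\in C(Y)$ for which \eqref{eq:form} is finite, and $\cC_Y$ is a form core.
\end{enumerate}
\end{theorem}

\begin{remark}
The ends in the class of $\dagger$ carry a Dirichlet condition, and the ends in any other class are joined to a single vertex at infinity. The measure $J$ governs jumps between these vertices, a jump to $\dagger$ being killing. If $\gC_0(\cG)$ is finite, then $Y$ is a partition of a finite set and $J$ is a matrix of weights, and (ii)--(iii) reduce to \cite[Theorem~6.11(iv)]{kmn}. If $\gC_0(\cG)$ is empty, then $\bH_F$ is the only bi-Markovian extension, which strengthens \cite[Corollary~5.5]{kmn}.
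\end{remark}

We record some consequences before turning to the proof.

\begin{corollary}\label{cor:local}
\begin{enumerate}[(i)]
\item $\dom(\bH_N)$ consists of those $f\in\dom(\bH)\cap H^1(\cG)$ with $\partial_nf(A)=0$ for all compact open sets $A\subseteq\gC_0(\cG)$.
\item The form $\gt$ of a Markovian extension is local, in the sense that $\gt(f,g)=0$ whenever $fg=0$, if and only if
\[
\gt[f]=\int_\cG|f'|^2dx+\int_{Y\setminus\{\dagger\}}|f|^2d\kappa
\]
for a quotient $Y$ and a Radon measure $\kappa$ on $Y\setminus\{\dagger\}$, with the maximal domain as in Theorem~\ref{th:main}(iii).
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $Y=X$ and $J=0$. For (ii), let $A,B\in\gA_Y^0$ be disjoint and construct $\chi_A$ and $\chi_B$ with the same large $k$. Then $\chi_A\chi_B=0$ and $\gt_{Y,J}(\chi_A,\chi_B)=-J(A\times B)$. So locality forces $J$ to be carried by the pairs with one entry $\dagger$, and we put $\kappa:=J(\,\cdot\times\{\dagger\})$. The converse is clear.
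\end{proof}

\begin{corollary}\label{cor:cayley}
Let $\cG$ be a Cayley graph, with arbitrary edge lengths, of a finitely generated group with infinitely many ends. If $\gC_0(\cG)\ne\emptyset$, then the Markovian extensions of $\bH_0$ are parameterized by the symmetric boundary data on one of two pointed spaces $(X,\dagger)$. This space is a Cantor set together with an isolated point $\dagger$ if $\gC_0(\cG)$ is compact, for instance if $\vol(\cG)<\infty$. Otherwise it is a Cantor set containing $\dagger$.
\end{corollary}

\begin{proof}
The end space is a Cantor set \cite{hop}, and $\gC_0(\cG)$ is a non-empty open subset of it. Hence $X$ has no isolated point other than, in the compact case, $\dagger$. Now apply Brouwer's characterization of the Cantor set and Theorem~\ref{th:main}.
\end{proof}

In Sections~\ref{ss:exist} and~\ref{ss:conv} all functions are real. This is no restriction, because $\bH_{Y,J}$ and all bi-Markovian extensions commute with complex conjugation.

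\subsection{From boundary data to extensions}\label{ss:exist}
Fix a boundary datum $(Y,J)$. By \eqref{eq:weak0} and \eqref{eq:dn}, we have $f\in\dom(\bH_{Y,J})$ and $\bH f=u$ if and only if $f\in H^1(\cG)$, $\Gamma_0f\in C(Y)$ and
\begin{equation}\label{eq:weak}
\langle f',g'\rangle+\gq_J(\Gamma_0f,\Gamma_0g)=\langle u,g\rangle\qquad\text{for all }g\in\cC_Y.
\end{equation}

\begin{lemma}\label{lem:q}
Let $\phi\in C(Y)$, $\eta,\zeta\in\LC(Y)$ and $A,B\in\gA_Y$.
\begin{enumerate}[(i)]
\item $\gq_J(1,\eta)=\gq_J(\phi,1)=0$, and $\gq_J(\id_B,\id_A)=-J(A\times B)$ if $A\cap B=\emptyset$.
\item $\gq_J(\eta,\eta)\ge0$ and $\gq_J(\eta,\zeta)=\gq_{\check J}(\zeta,\eta)$.
\item If $\phi(x)\ge\phi(y)$ for all $x\in A$ and $y\in A^c$, then $\gq_J(\phi,\id_A)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\gq_J(1,\eta)=0$ is a restatement of \eqref{eq:bal}, and the rest of (i) is immediate. Part (ii) follows from
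\begin{align*}
2\gq_J(\eta,\eta)&=\int\big(\eta(y)-\eta(x)\big)^2dJ+\gq_J(1,\eta^2),\\
\gq_J(\eta,\zeta)-\gq_{\check J}(\zeta,\eta)&=\gq_J(1,\eta\zeta).
\end{align*}
In (iii) we may subtract a constant from $\phi$, so that $\phi\ge0$ on $A$ and $\phi\le0$ on $A^c$. Then the integrand in \eqref{eq:qJ} is non-negative.
\end{proof}

\begin{lemma}\label{lem:accr}
Let $f\in\dom(\bH_{Y,J})$. Then $\langle\bH f,f\rangle\ge\|f'\|^2$, and $\langle\bH f,\theta\circ f\rangle\ge0$ for every non-decreasing normal contraction $\theta$.
\end{lemma}

\begin{proof}
Take $\psi_k$ from Lemma~\ref{lem:approx} and put $g_k:=\theta\circ\psi_k\circ f$. Its trace $\eta_k$ lies in $C(Y)$ and takes finitely many values, so $g_k\in\cC_Y$. Up to an additive constant, $\eta_k$ is a combination, with non-negative coefficients, of the indicator functions of finitely many sets $\{\eta_k>s\}$. Since $\eta_k$ is a non-decreasing function of $\Gamma_0f$, Lemma~\ref{lem:q}(iii) applies to each of these sets and gives $\gq_J(\Gamma_0f,\eta_k)\ge0$. By \eqref{eq:weak},
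\[
\langle\bH f,g_k\rangle\ge\langle f',g_k'\rangle\ge0 .
\]
Now $g_k\to\theta\circ f$ in $L^2(\cG)$, and for $\theta(s)=s$ we have $g_k\to f$ in $H^1(\cG)$.
\end{proof}

\begin{proposition}\label{prop:exist}
$\bH_{Y,J}$ is a bi-Markovian extension of $\bH_0$, and $\bH_{Y,J}^\ast=\bH_{Y,\check J}$.
\end{proposition}

\begin{proof}
Let $\alpha>0$. If $(\bH_{Y,J}+\alpha)f=\alpha u$, then Lemma~\ref{lem:accr} gives $\langle f-u,\theta\circ f\rangle\le0$ for every non-decreasing normal contraction $\theta$. The choice $\theta(s)=s$ shows that $\|f\|\le\|u\|$; in particular, $\bH_{Y,J}+\alpha$ is injective. If $0\le u\le1$, then the choices $\theta(s)=s\wedge0$ and $\theta(s)=(s-1)^+$ show that $0\le f\le1$.

To prove surjectivity, write $\gA_Y$ as an increasing union of finite subalgebras $\gA_m$. Let $\cC_m$ be the closed subspace of $H^1(\cG)$ formed by the functions whose trace is constant on the atoms of $\gA_m$. Then $\bigcup_m\cC_m=\cC_Y$. The bilinear form
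\[
\mathfrak s_J(f,g):=\langle f',g'\rangle+\alpha\langle f,g\rangle+\gq_J(\Gamma_0f,\Gamma_0g)
\]
is bounded on each $\cC_m$, and $\mathfrak s_J[f]\ge(\alpha\wedge1)\|f\|_{H^1}^2$ there by Lemma~\ref{lem:q}(ii). Given $u\in L^2(\cG)$, the Lax--Milgram theorem yields $f_m\in\cC_m$ with
\[
\mathfrak s_J(f_m,g)=\langle u,g\rangle\quad\text{for all }g\in\cC_m,\qquad\|f_m\|_{H^1}\le\frac{\|u\|}{\alpha\wedge1}.
\]
Let $f$ be a weak limit point of $(f_m)$ in $H^1(\cG)$. Along the corresponding subsequence the traces converge boundedly and pointwise. Hence $\Gamma_0f\in C(Y)$ and, by dominated convergence in \eqref{eq:qJ}, $\mathfrak s_J(f,g)=\langle u,g\rangle$ for all $g\in\cC_Y$. By \eqref{eq:weak}, $(\bH_{Y,J}+\alpha)f=u$. Injectivity shows that the whole sequence $(f_m)$ converges weakly to $f$.

Thus $\alpha(\bH_{Y,J}+\alpha)^{-1}$ is bounded and Markovian. In particular, $\bH_{Y,J}$ is closed. It extends $\bH_0^0$ and hence $\bH_0$.

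Finally, $\check J$ is balanced as well. Let $\check f_m$ be constructed in the same way from $\check J$ and $v\in L^2(\cG)$. By Lemma~\ref{lem:q}(ii),
\[
\langle u,\check f_m\rangle=\mathfrak s_J(f_m,\check f_m)=\mathfrak s_{\check J}(\check f_m,f_m)=\langle v,f_m\rangle .
\]
Letting $m\to\infty$, we see that the adjoint of $\alpha(\bH_{Y,J}+\alpha)^{-1}$ is $\alpha(\bH_{Y,\check J}+\alpha)^{-1}$, which is Markovian.
\end{proof}

\begin{proposition}\label{prop:uniq}
The operator $\bH_{Y,J}$ determines $Y$ and $J$.
\end{proposition}

\begin{proof}
Let $B\in\gA_Y^0$, $g:=\chi_B$ and $g_\alpha:=\alpha(\bH_{Y,J}+\alpha)^{-1}g$. Then $\|g_\alpha\|\le\|g\|$, and $g_\alpha\to g$ in $L^2(\cG)$ as $\alpha\to\infty$. Since $\bH g_\alpha=\alpha(g-g_\alpha)$, Lemma~\ref{lem:accr} and \eqref{eq:weak} give
\[
\|g_\alpha'\|^2\le\langle\bH g_\alpha,g_\alpha\rangle\le\langle\bH g_\alpha,g\rangle=\langle g_\alpha',g'\rangle+\gq_J(\Gamma_0g_\alpha,\id_B)\le C\|g_\alpha\|_{H^1},
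\]
with $C$ independent of $\alpha$. So $(g_\alpha)$ is bounded in $H^1(\cG)$, and $\Gamma_0g_\alpha\to\id_B$ boundedly and pointwise.

It follows that two points of $X$ are identified in $Y$ exactly when no function in $\dom(\bH_{Y,J})$ separates them. Moreover, for $A\in\gA_Y^0$,
\[
\gq_J(\id_B,\id_A)=-\lim_{\alpha\to\infty}\partial_ng_\alpha(A),
\]
and the right-hand side depends only on the operator. By Lemma~\ref{lem:q}(i), these numbers determine $\gq_J$ on $\LC(Y)\times\LC(Y)$, and hence $J(A\times B)$ for all disjoint $A,B\in\gA_Y$. Such rectangles form a countable base of $Y^{(2)}$ which is closed under intersections, so they determine $J$.
\end{proof}

\subsection{From extensions to boundary data}\label{ss:conv}
Now let $\bL$ be a bi-Markovian extension. No closed form is associated with $\bL$ a priori, so we use the approximating forms familiar from \cite[Sections~1.3--1.4]{fot}. For $\alpha=1,2,\dots$ put
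\[
K_\alpha:=\alpha(\bL+\alpha)^{-1},\qquad\ga_\alpha(f,g):=\alpha\langle f-K_\alpha f,g\rangle=\langle\bL K_\alpha f,g\rangle,\qquad f,g\in L^2(\cG).
\]
As $\alpha\to\infty$, $\ga_\alpha(f,g)$ tends to $\langle\bL f,g\rangle$ if $f\in\dom(\bL)$, and to $\langle f,\bL^\ast g\rangle$ if $g\in\dom(\bL^\ast)$.

The operator $\frac12(K_\alpha+K_\alpha^\ast)$ is self-adjoint and Markovian, so $f\mapsto\ga_\alpha[f]$ is a bounded Dirichlet form. Consequently,
\[
\gD:=\big\{f\in L^2(\cG)\,\big|\,\sup\nolimits_\alpha\ga_\alpha[f]<\infty\big\}
\]
is a vector space which contains $\dom(\bL)$ and is stable under normal contractions. Also, $f\le c$ with a constant $c\ge0$ implies $K_\alpha f\le c$ and $K_\alpha^\ast f\le c$. Therefore
\begin{equation}\label{eq:sign}
\ga_\alpha(f,g)\ge0\ \text{ and }\ \ga_\alpha(g,f)\ge0\qquad\text{if }f\le c,\ g\ge0\text{ and }f=c\text{ on }\{g>0\}.
\end{equation}

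For self-adjoint $\bL$, the first step in the next proof is the usual argument for the minimality of the Neumann form; compare \cite[Section~3.3]{fot} and \cite[Theorem~5.4]{kmn}.

\begin{lemma}\label{lem:D}
We have $H^1_0(\cG)\subseteq\gD\subseteq H^1(\cG)$. For $f,g\in\gD$, the forms
\[
\gb_\alpha(f,g):=\ga_\alpha(f,g)-\langle f',g'\rangle
\]
have the following properties:
\begin{enumerate}[(i)]
\item $\liminf_\alpha\gb_\alpha[f]\ge0$;
\item $\gb_\alpha(f,g)\to0$ if $f$ or $g$ belongs to $H^1_0(\cG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:energy}
\|f'\|^2\le\langle\bL f,f\rangle\qquad\text{for all }f\in\dom(\bL).
\end{equation}
The bounded functions in $\dom(\bL)$ form a core, since they include $K_1(L^2\cap L^\infty)$. We may therefore assume that $f$ is bounded.

For $t\in\R$ we have $f^2-2tf\ge-t^2$, hence $K_\alpha(f^2)-2tK_\alpha f+t^2\ge0$. Outside a single null set this holds for all rational $t$, and so for all real $t$. Thus
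\[
w:=K_\alpha(f^2)-2fK_\alpha f+f^2\ge0 .
\]
Since $K_\alpha$ is a contraction in $L^1$, we have $\alpha\int w\,dx\le2\ga_\alpha[f]$. For $\chi\in\dom(\bH_0^0)$ with $0\le\chi\le1$ it follows that
\[
2\ga_\alpha(f,f\chi)-\ga_\alpha(f^2,\chi)=\alpha\int_\cG\chi w\,dx\le2\ga_\alpha[f].
\]
As $\chi\in\dom(\bL^\ast)$, the left-hand side tends to
\[
2\langle\bH f,f\chi\rangle-\langle f^2,\bH\chi\rangle=2\int_\cG\chi|f'|^2dx,
\]
where we integrated by parts. The right-hand side tends to $2\langle\bL f,f\rangle$. Since $\chi$ can be taken equal to $1$ on any given compact set, \eqref{eq:energy} follows.

Next let $f\in L^2(\cG)$ and $f_\alpha:=K_\alpha f$. By \eqref{eq:energy},
\begin{equation}\label{eq:fa}
\ga_\alpha[f]=\langle\bL f_\alpha,f_\alpha\rangle+\alpha\|f-f_\alpha\|^2\ge\|f_\alpha'\|^2 .
\end{equation}
If $f\in\gD$, then $(f_\alpha)$ is bounded in $H^1(\cG)$. Hence $f\in H^1(\cG)$ and $f_\alpha\to f$ weakly in $H^1(\cG)$, and \eqref{eq:fa} gives (i).

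For $g\in H^1_0(\cG)$, \eqref{eq:weak0} yields $\ga_\alpha(f,g)=\langle f_\alpha',g'\rangle$. Taking $f=g$ and using \eqref{eq:fa}, we get $\ga_\alpha[g]\le\ga_\alpha[g]^{1/2}\|g'\|$, so $g\in\gD$. Taking any $f\in\gD$, we get $\gb_\alpha(f,g)\to0$. The other case of (ii) follows by passing to $\bL^\ast$, which transposes $\ga_\alpha$ and leaves $\gD$ unchanged.
\end{proof}

We can now construct the quotient. The space $\cD:=\Gamma_0\gD+\R\cdot1\subseteq C(X)$ is stable under composition with Lipschitz functions. Therefore the sets $A\subseteq X$ with $\id_A\in\cD$ form a Boolean algebra of clopen sets. Let $Y$ be the corresponding quotient.

If $\phi\in\cD$ and $t\notin\phi(X)$, then the indicator function of $\{\phi>t\}$ is a Lipschitz function of $\phi$, because $\phi(X)$ is compact. So $\{\phi>t\}\in\gA_Y$. By Lemma~\ref{lem:null} such values $t$ are dense in $\R$, and hence $\phi$ is constant on each class. Together with $H^1_0(\cG)\subseteq\gD$, this gives
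\begin{equation}\label{eq:incl}
\LC(Y)\subseteq\cD\subseteq C(Y),\qquad\cC_Y\subseteq\gD .
\end{equation}

The following maximum principle takes the place of the sector condition.

\begin{lemma}\label{lem:max}
Let $f\in\gD$ and $\emptyset\ne A\in\gA_Y^0$.
\begin{enumerate}[(i)]
\item If $\min_Af>\max_{X\setminus A}f$, then $\liminf_\alpha\gb_\alpha(f,\chi_A)\ge0$.
\item In any case, $\limsup_\alpha|\gb_\alpha(f,\chi_A)|\le c_A\|\Gamma_0f\|_\infty$ with $c_A:=2\sup_\alpha|\gb_\alpha[\chi_A]|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a:=\max_{X\setminus A}f$ and $b:=\min_Af$. Since $\dagger\notin A$, we have $0\le a<b$. Write
\[
f=f\wedge a+(b-a)g+(f-b)^+,\qquad g:=\frac{(f-a)^+}{b-a}\wedge1 .
\]
Then $g\in\gD$ and $\Gamma_0g=\id_A$. We have $f\wedge a=a$ on $\{g>0\}$ and $g=1$ on $\{(f-b)^+>0\}$. So \eqref{eq:sign} gives $\ga_\alpha(f\wedge a,g)\ge0$ and $\ga_\alpha((f-b)^+,g)\ge0$. Since $\langle f',g'\rangle=(b-a)\|g'\|^2$, we obtain
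\[
\gb_\alpha(f,g)\ge(b-a)\,\gb_\alpha[g].
\]
As $g-\chi_A\in H^1_0(\cG)$, the claim follows from Lemma~\ref{lem:D}.

(ii) Apply (i) to $M\chi_A\pm f$ for any $M>2\|\Gamma_0f\|_\infty$.
\end{proof}

\begin{proposition}\label{prop:conv}
There is a balanced Radon measure $J$ on $Y^{(2)}$ with $\bL=\bH_{Y,J}$.
\end{proposition}

\begin{proof}
Let $\LIM$ be a Banach limit, that is, in particular, a linear functional on bounded sequences that lies between $\liminf$ and $\limsup$. For $f\in\gD$ and $g\in\cC_Y$, the sequence $\gb_\alpha(f,g)$ is bounded by Lemmas~\ref{lem:D} and~\ref{lem:max}(ii). By Lemma~\ref{lem:D}(ii), the number
\[
\gq(\Gamma_0f,\Gamma_0g):=\LIM_\alpha\gb_\alpha(f,g)
\]
depends only on the traces. Extend $\gq$ to a bilinear form on $\cD\times\LC(Y)$ by $\gq(\phi,\eta):=\gq(\phi-\phi(\dagger),\eta-\eta(\dagger))$. It vanishes if either argument is constant. By Lemma~\ref{lem:max}(ii), it is continuous in $\phi$ for the supremum norm.

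We claim that $\gq(\phi,\id_A)\ge0$ whenever $A\in\gA_Y$ and $\phi(x)\ge\phi(y)$ for all $x\in A$, $y\in A^c$. If $\dagger\notin A$, apply Lemma~\ref{lem:max}(i) to a function with trace $\phi-\phi(\dagger)+\varepsilon\id_A$ and let $\varepsilon\downarrow0$. If $\dagger\in A$, use $\gq(\phi,\id_A)=\gq(-\phi,\id_{A^c})$. Taking $\phi=-\id_B$, we see that
\[
J(A\times B):=-\gq(\id_B,\id_A)\ge0\qquad\text{for disjoint }A,B\in\gA_Y.
\]
These rectangles form a semiring which generates the Borel sets of $Y^{(2)}$. Passing to a common finite partition of $Y$ and using bilinearity, we see that $J$ is finitely additive on this semiring. The rectangles are compact and open, so $J$ is countably additive on it and extends to a Radon measure on $Y^{(2)}$. This measure is balanced, since
\[
J(A\times A^c)=-\gq(\id_{A^c},\id_A)=\gq(\id_A,\id_A)=-\gq(\id_A,\id_{A^c})=J(A^c\times A).
\]

For any finite clopen partition $(A_j)$ of $Y$, the matrices $\gq(\id_{A_i},\id_{A_j})$ and $\gq_J(\id_{A_i},\id_{A_j})$ agree off the diagonal and have zero row sums. So $\gq=\gq_J$ on $\LC(Y)\times\LC(Y)$. By \eqref{eq:incl} and continuity, they agree on $\cD\times\LC(Y)$.

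Now let $f\in\dom(\bL)$. Then $f\in\gD$, so $f\in H^1(\cG)$ and $\Gamma_0f\in C(Y)$. For all $g\in\cC_Y$,
\[
\langle\bL f,g\rangle=\lim_{\alpha\to\infty}\ga_\alpha(f,g)=\langle f',g'\rangle+\gq_J(\Gamma_0f,\Gamma_0g).
\]
By \eqref{eq:weak}, $\bL\subseteq\bH_{Y,J}$. Since $\bL+1$ is surjective and $\bH_{Y,J}+1$ is injective, the two operators coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Part (i) is the combination of Propositions~\ref{prop:exist}, \ref{prop:uniq} and~\ref{prop:conv}. By (i), the equality $\bH_{Y,J}=\bH_{Y,J}^\ast$ holds exactly when $J=\check J$, which is (ii).

For (iii), consider $\gt_{Y,J}$ on the stated domain, which contains $\cC_Y$. A sequence that is Cauchy in the form norm converges in $H^1(\cG)$, hence uniformly on $X$. By Fatou's lemma the form is closed, and it is clearly a Dirichlet form. For $f\in\dom(\gt_{Y,J})$ and real $g\in\cC_Y$, the symmetry of $J$ gives
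\[
\gt_{Y,J}(f,g)=\langle f',g'\rangle+\gq_J(\Gamma_0f,\Gamma_0g).
\]
By \eqref{eq:weak}, the self-adjoint operator associated with $\gt_{Y,J}$ is a restriction of the self-adjoint operator $\bH_{Y,J}$, so the two are equal. Finally, Lemma~\ref{lem:approx}, applied to real and imaginary parts, shows that $\cC_Y$ is a form core. \qed

\section{Finite energy self-adjoint extensions}\label{sec:5}

The finite energy extensions of $\bH_0$ are the self-adjoint restrictions of $\bH_G$. For finite $\gC_0(\cG)$, they are described in \cite[Theorem~6.11]{kmn} by conditions $C\Gamma_0f+D\Gamma_1f=0$ with matrices $C$ and $D$. We show that conditions of this form, with bounded operators on the trace space, suffice for every graph. The method is the classical regularization of boundary maps (see \cite{gru} and \cite[Chapter~14]{schm}), combined with Douglas' range inclusion lemma \cite{dou}.

\subsection{The trace space}
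By \eqref{eq:weak0}, the orthogonal complement of $H^1_0(\cG)$ in $H^1(\cG)$ is $\cN:=\ker(\bH+1)\cap H^1(\cG)$. Hence $\Gamma_0$ maps $\cN$ bijectively onto $\cH:=\Gamma_0H^1(\cG)$. Let $P$ be the inverse map, and make $\cH$ a Hilbert space by setting $\|\phi\|_\cH:=\|P\phi\|_{H^1}$.

Regard $P$ as an injective contraction from $\cH$ into $L^2(\cG)$, and let $P=VS$ be its polar decomposition. Thus $S=(P^\ast P)^{1/2}$ is injective with dense range, $\|S\phi\|_\cH=\|P\phi\|$, and $V$ is an isometry of $\cH$ onto the $L^2$ closure of $\cN$.

For $f\in\dom(\bH_G)$, the Riesz theorem and \eqref{eq:weak0} provide a unique $\Gamma_1f\in\cH$ such that
\begin{equation}\label{eq:green}
\langle\bH f,g\rangle=\langle f',g'\rangle-\langle\Gamma_1f,\Gamma_0g\rangle_\cH\qquad\text{for all }g\in H^1(\cG).
\end{equation}
In particular, $\langle\Gamma_1f,\id_A\rangle_\cH=\partial_nf(A)$. By Lemma~\ref{lem:approx}, the functions $\id_A$ span a dense subspace of $\cH$, so $\Gamma_1f$ is determined by the fluxes of $f$. Taking $g=P\phi$ in \eqref{eq:green}, we obtain
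\begin{equation}\label{eq:G1}
SV^\ast(\bH+1)f=\Gamma_0f-\Gamma_1f .
\end{equation}

\subsection{Description of the extensions}
Call a unitary operator $W$ on $\cH$ \emph{admissible} if, for some $c>0$,
\begin{equation}\label{eq:adm}
\|(I-W)\phi\|_\cH\le c\,\|P\phi\|\qquad\text{for all }\phi\in\cH.
\end{equation}
In this case there is a unique bounded operator $D_W$ on $\cH$ with $D_WS=I-W$. We put $C_W:=\I(I+W)S-D_W$ and let $\bH_W$ be the restriction of $\bH$ to
\begin{equation}\label{eq:CD}
\{f\in\dom(\bH)\cap H^1(\cG)\,|\,C_W\Gamma_0f+D_W\Gamma_1f=0\}.
\end{equation}

\begin{theorem}\label{th:fe}
For any metric graph satisfying Hypothesis~\ref{hyp}, the map $W\mapsto\bH_W$ is a bijection from the admissible unitary operators on $\cH$ onto the finite energy self-adjoint extensions of $\bH_0$.
\end{theorem}

\begin{proof}
Let $T$ be the restriction of $\bH$ to $\dom(\bH_F)\dotplus V\cH$. If $f=f_0+V\xi$ is an element of this space, then $f_0=(\bH_F+1)^{-1}(\bH+1)f$ depends continuously on $f$ in the graph norm. Hence $T$ is closed. From $\bH_F\subseteq T\subseteq\bH$ we get $\bH_0\subseteq T^\ast\subseteq\bH_F$, so $T^\ast$ is densely defined and symmetric. Moreover, $\dom(\bH_G)=\dom(\bH_F)\dotplus\cN$, so $\bH_G\subseteq T$.

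For $f=f_0+V\xi$ set $B_0f:=\xi$ and $B_1f:=V^\ast(\bH+1)f$. Since $\cN=VS\cH$,
\begin{equation}\label{eq:B0}
f\in H^1(\cG)\iff B_0f\in\ran(S),\qquad\text{and then }B_0f=S\Gamma_0f .
\end{equation}
The self-adjointness of $\bH_F$ gives
\[
\langle Tf,g\rangle-\langle f,Tg\rangle=\langle B_1f,B_0g\rangle_\cH-\langle B_0f,B_1g\rangle_\cH,\qquad f,g\in\dom(T).
\]
The map $(B_0,B_1)$ is onto $\cH\oplus\cH$, because it sends $(\bH_F+1)^{-1}V\eta+V\xi$ to $(\xi,\eta)$. Thus $(\cH,B_0,B_1)$ is a boundary triplet for $T$. By the basic theorem on boundary triplets \cite[Section~14.2]{schm}, the self-adjoint restrictions of $T$ correspond bijectively to the unitary operators $W$ on $\cH$ through the condition
\begin{equation}\label{eq:W}
\I(I+W)B_0f=(I-W)B_1f .
\end{equation}

The pairs $(B_0f,B_1f)$ satisfying \eqref{eq:W} are exactly the pairs $((I-W)\zeta,\I(I+W)\zeta)$ with $\zeta\in\cH$. So by \eqref{eq:B0}, the restriction defined by $W$ has finite energy if and only if $\ran(I-W)\subseteq\ran(S)$. By Douglas' lemma \cite{dou}, this inclusion is equivalent to $(I-W)(I-W)^\ast\le c^2S^2$ for some $c>0$. Since $I-W$ is normal, the latter is \eqref{eq:adm}.

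For admissible $W$ and $f\in\dom(\bH_G)$, \eqref{eq:G1} gives $(I-W)B_1f=D_W(\Gamma_0f-\Gamma_1f)$. Together with \eqref{eq:B0}, this turns \eqref{eq:W} into the condition in \eqref{eq:CD}.
\end{proof}

If $\gC_0(\cG)$ is finite, then $\cH$ is finite dimensional and every unitary operator is admissible. In that case \cite[Theorem~6.11]{kmn} also represents each finite energy extension by a lower semi-bounded form. This feature is lost for every other graph.

\begin{corollary}
All finite energy extensions of $\bH_0$ are lower semi-bounded if and only if $\gC_0(\cG)$ is finite.
\end{corollary}

\begin{proof}
Sufficiency is part of \cite[Theorem~6.11]{kmn}. If $\gC_0(\cG)$ is infinite, then $\dim\cH=\infty$ and we can choose an orthonormal sequence $\xi_j=Sv_j$ in $\ran(S)$. Choose $\vartheta_j\downarrow0$ in $(0,\pi)$ with $\sum_j\vartheta_j^2\|v_j\|_\cH^2<\infty$. Let $W\xi_j:=e^{\I\vartheta_j}\xi_j$, and let $W$ be the identity on the orthogonal complement of the $\xi_j$. Then $W$ is admissible, because
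\[
\|(I-W)\phi\|_\cH^2\le\sum_j\vartheta_j^2\,|\langle S\phi,v_j\rangle_\cH|^2 .
\]
Fix $j$, and put $\beta_j:=-\cot(\vartheta_j/2)$ and $f_0:=\beta_j(\bH_F+1)^{-1}V\xi_j$. By \eqref{eq:W}, the function $h:=f_0-g+V\xi_j$ lies in $\dom(\bH_W)$ for every $g\in\dom(\bH_0^0)$, and
\[
\langle(\bH_W+1)h,h\rangle=\|f_0-g\|_{H^1}^2+\beta_j .
\]
As $g\to f_0$ in $H^1(\cG)$, we have $\|h\|\to1$. Hence $\inf\sigma(\bH_W)\le\beta_j-1$ for all $j$, and $\beta_j\to-\infty$.
\end{proof}

\begin{remark}
The operator $T$ is the closure of $\bH_G$. It can coincide with $\bH$, as happens for certain symmetric graphs \cite{kn}, and then \eqref{eq:W} lists all self-adjoint extensions of $\bH_0$. We do not describe the remaining extensions in general. The ends cannot do so, since there are graphs with one end for which $\bH_0$ has infinite deficiency indices \cite[Theorem~7.1]{kmn}.
\end{remark}

\appendix
\section{A weighted binary tree}\label{app}

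The absence of boundary diffusion in Theorem~\ref{th:main} does not follow merely from the ends being totally disconnected. It depends on Lemma~\ref{lem:null}, and it can fail if the Lebesgue measure in $L^2(\cG)$ is replaced by a smaller one.

Let $\cG$ be the rooted binary tree, with the finite words in $\{0,1\}$ as vertices and the infinite words $\omega$ as ends. Give each of the $2^k$ edges of generation $k\ge1$ the length $k^22^{-k}$, and let $\mu:=k^{-4}dx$ on these edges. Then $\mu(\cG)<\infty$, and all rays from the root have the same finite length. Functions with $f'\in L^2(\cG)$ are $\frac12$-H\"older continuous, so the Sobolev space $H^1_\mu$ with squared norm $\int|f'|^2dx+\int|f|^2d\mu$ embeds continuously into $C(\widehat\cG)$.

The map $\pi(\omega):=\sum_k\omega_k2^{-k}$ sends the ends onto $[0,1]$. Consider those $f\in H^1_\mu$ whose boundary values have the form $u\circ\pi$ with $u\in H^1(0,1)$, and put
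\[
\gt[f]:=\int_\cG|f'|^2dx+\int_0^1|u'|^2ds .
\]
Convergence in $H^1_\mu$ implies uniform convergence of the functions $u$, so $\gt$ is closed in $L^2(\cG;\mu)$. It is a Dirichlet form whose boundary term vanishes on compactly supported functions. Hence it defines a Markovian extension of the minimal weighted Laplacian.

The edgewise affine function with value $\sum_{j\le k}\omega_j2^{-j}$ at the vertex $\omega_1\dots\omega_k$ has energy $\frac12\sum_kk^{-2}<\infty$ and boundary values $\pi$. So $\dom(\gt)$ contains a function that is non-constant on the ends. On the other hand, if $u\circ\pi$ is locally constant, then $u$ has finite range and is constant. Thus the functions with locally constant boundary values do not form a core for $\gt$, and no clopen set that splits the ends has its indicator function among the traces of $\dom(\gt)$. Therefore $\gt$ is not of the form \eqref{eq:form}.

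\begin{thebibliography}{99}

\bibitem{car12}
R.~Carlson, \emph{Dirichlet to Neumann maps for infinite quantum graphs}, Netw.\ Heterog.\ Media \textbf{7}, 483--501 (2012).

\bibitem{car21}
R.~Carlson, \emph{Robin boundary conditions for the Laplacian on metric graph completions}, arXiv:2112.04578 (2021).

\bibitem{cf07}
Z.-Q.~Chen and M.~Fukushima, \emph{On Feller's boundary problem for Markov processes in weak duality}, J.~Funct.\ Anal.\ \textbf{252}, 710--733 (2007).

\bibitem{cf08}
Z.-Q.~Chen and M.~Fukushima, \emph{Flux and lateral conditions for symmetric Markov processes}, Potential Anal.\ \textbf{29}, 241--269 (2008).

\bibitem{dou}
R.~G.~Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{17}, 413--415 (1966).

\bibitem{fuk}
M.~Fukushima, \emph{On boundary conditions for multi-dimensional Brownian motions with symmetric resolvent densities}, J.~Math.\ Soc.\ Japan \textbf{21}, 58--93 (1969).

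\bibitem{fot}
M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd edn., De Gruyter, 2010.

\bibitem{geo}
A.~Georgakopoulos, \emph{Uniqueness of electrical currents in a network of finite total resistance}, J.~London Math.\ Soc.\ \textbf{82}, 256--272 (2010).

\bibitem{gru}
G.~Grubb, \emph{A characterization of the non-local boundary value problems associated with an elliptic operator}, Ann.\ Scuola Norm.\ Sup.\ Pisa (3) \textbf{22}, 425--513 (1968).

\bibitem{hop}
H.~Hopf, \emph{Enden offener R\"aume und unendliche diskontinuierliche Gruppen}, Comment.\ Math.\ Helv.\ \textbf{16}, 81--100 (1943).

\bibitem{kls}
M.~Keller, D.~Lenz, and M.~Schmidt, \emph{Graphs at infinity: Liouville theorems, recurrence and characterization of Dirichlet forms}, arXiv:2604.14979 (2026).

\bibitem{klss}
M.~Keller, D.~Lenz, M.~Schmidt, and M.~Schwarz, \emph{Boundary representation of Dirichlet forms on discrete spaces}, J.~Math.\ Pures Appl.\ \textbf{126}, 109--143 (2019).

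\bibitem{kmn}
A.~Kostenko, D.~Mugnolo, and N.~Nicolussi, \emph{Self-adjoint and Markovian extensions of infinite quantum graphs}, J.~London Math.\ Soc.\ \textbf{105}, 1262--1313 (2022); arXiv:1911.04735.

\bibitem{kn}
A.~Kostenko and N.~Nicolussi, \emph{A note on the Gaffney Laplacian on infinite metric graphs}, J.~Funct.\ Anal.\ \textbf{281}, 109216 (2021); arXiv:2108.08185.

\bibitem{pos}
A.~Posilicano, \emph{Markovian extensions of symmetric second order elliptic differential operators}, Math.\ Nachr.\ \textbf{287}, 1848--1885 (2014).

\bibitem{schm}
K.~Schm\"udgen, \emph{Unbounded Self-Adjoint Operators on Hilbert Space}, Grad.\ Texts in Math.\ \textbf{265}, Springer, 2012.

\end{thebibliography}
\end{document}
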